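\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Zz}{{\mathcal Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sp}{{\rm Spin}(7)}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\vol}{{\rm vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}
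\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Tangent-valued Fr\"olicher-Nijenhuis cohomology]{The tangent-valued Fr\"olicher-Nijenhuis cohomology of $G_2$- and ${\rm Spin}(7)$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parallel $4$-form of a closed $G_2$- or $\Sp$-manifold $M^n$ defines a differential on $\Om^\ast(M,TM)$ through the Fr\"olicher-Nijenhuis bracket. Its cohomology has so far been computed in degree $0$ and bounded from below in degree $3$. We prove a Hodge theorem in every degree, decide which of the groups are finite dimensional, and compute those of degree $1$, $n-1$ and $n$. This gives the dimension of every group on a $G_2$-manifold. On a $\Sp$-manifold we reduce the two remaining groups to explicit first order systems, and bound the second cohomology from below by an index.
\end{abstract}

\maketitle

\section{Introduction}

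A Riemannian manifold $M^n$ with holonomy contained in $G_2$ ($n=7$) or in $\Sp$ ($n=8$) carries a distinguished parallel $4$-form $\Psi$, namely $\ast\varphi$ or $\Phi$ \cite{Joyce2000}. For a form $\gamma$, let $\p\gamma:=\sum_a\imath_{e_a}\gamma\otimes e_a$ be the $TM$-valued form obtained by raising an index. Kawai, L\^e and Schwachh\"ofer \cite{KLS1,KLS} observed that $K:=\p\Psi$ has vanishing Fr\"olicher-Nijenhuis bracket with itself. Hence $K$ defines differentials of degree $3$, namely $\Ll$ on $\Om^\ast(M)$ and $\ad_\Psi=[K,\cdot\,]^{FN}$ on $\Om^\ast(M,TM)$. Their cohomologies are denoted by $H^\ast_\Psi(M)$ and $H^\ast_\Psi(M,TM)$. The second is a graded Lie algebra, analogous to the Dolbeault cohomology of the tangent bundle of a K\"ahler manifold.

For closed $M$, the main theorems of \cite{KLS} describe $H^\ast_\Psi(M)$ completely. About $H^\ast_\Psi(M,TM)$ they say that $H^0$ has dimension $b^1(M)$ and that $H^3$ contains the torsion free infinitesimal deformations of the structure modulo trivial ones. They do not treat the other degrees, nor the question of whether $\ad_\Psi$ has closed range.

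Here we treat all degrees. Throughout, $M$ is closed and connected, $\Hh^k(M)$ is the space of harmonic $k$-forms, and $\Pp(E)$ is the space of parallel sections of a tensor bundle $E$.

\begin{theorem}\label{thm:main}
Let $(M^n,\Psi)$ be a closed $G_2$- or $\Sp$-manifold.
\begin{enumerate}
\item In every degree $l$ there is an $L^2$-orthogonal decomposition
\[
\Om^l(M,TM)=(\ker\ad_\Psi\cap\ker\ad_\Psi^\ast)\oplus\im\ad_\Psi\oplus\im\ad_\Psi^\ast .
\]
Thus $\ad_\Psi$ has closed range, and each class in $H^l_\Psi(M,TM)$ has exactly one representative in the first summand.
\item $H^0_\Psi(M,TM)\cong H^n_\Psi(M,TM)\cong\Hh^1(M)$, and
\[
H^1_\Psi(M,TM)=\Pp(\End TM),\qquad H^{n-1}_\Psi(M,TM)\cong\Hh^2(M)\oplus\Pp(S^2T^\ast M).
\]
\item $H^l_\Psi(M,TM)$ is infinite dimensional for $3\le l\le n-3$.
\end{enumerate}
\end{theorem}

In degrees $2$ and $n-2$ the two geometries behave differently.

\begin{theorem}\label{thm:G2}
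On a closed $G_2$-manifold there are finite dimensional spaces $N_\pm$ such that
\begin{align*}
H^2_{\ast\varphi}(M,TM)&\cong\big(H^2_{\ast\varphi}(M)/\Pp(\Lambda^2T^\ast M)\big)\oplus N_-,\\
H^5_{\ast\varphi}(M,TM)&\cong\big(H^2_{\ast\varphi}(M)/\Hh^2(M)\big)\oplus N_+.
\end{align*}
In particular, both groups are infinite dimensional.
\end{theorem}

On a $\Sp$-manifold, let $\Gg\subset\Lambda^3T^\ast M\otimes TM$ be the subbundle spanned by the elements $\om\wedge\p\gamma$ with $\om,\gamma\in\Lambda^2_{21}$ and the elements $\p\kappa$ with $\kappa\in\Lambda^4$, $\kappa\perp\Lambda^4_7$. Writing $d$ also for the exterior covariant derivative, put
\begin{align*}
\Zz&:=\{\mu\in\Om^2_{21}(M,TM)\mid d\mu\in\Gamma(\Gg)\},\\
\Kk&:=\{\mu\in\Om^2_{21}(M,TM)\mid d\mu\in\p\,\Om^4(M)\}.
\end{align*}

\begin{theorem}\label{thm:Spin7}
On a closed $\Sp$-manifold the following hold.
\begin{enumerate}
\item $H^2_\Phi(M,TM)=\Pp(\Lambda^2_7\otimes TM)\oplus\Zz$.
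\item $\Zz$ is the kernel of a first order elliptic operator of index $\frac13\chi(M)-261\hat A(M)$, and
\[
b^2(M)+\tfrac13\chi(M)-261\hat A(M)\le\dim\Zz<\infty .
\]
\item $H^6_\Phi(M,TM)\cong\Hh^3(M)\oplus\Kk$, and $\Kk\subset\Zz$.
\end{enumerate}
\end{theorem}

If the holonomy is the full group, the dimensions of $H^l_\Psi(M,TM)$ are therefore
\[
\begin{array}{c|ccccccccc}
l&0&1&2&3&4&5&6&7&8\\\hline
G_2&0&1&\infty&\infty&\infty&\infty&b^2+1&0&\\
\Sp&0&1&\dim\Zz&\infty&\infty&\infty&b^3+\dim\Kk&b^2+1&0
\end{array}
\]
In particular, the deformation classes of \cite{KLS} have infinite codimension in $H^3$, and the duality $H^l\cong H^{n-l}$, which holds for $H^\ast_\Psi(M)$, fails here in general. The space $\Zz$ can be large: for Joyce's manifold of holonomy $\Sp$ with $b^2=b^3=0$ and $b^4=11662$ \cite{Joyce1999}, we get $\dim H^2_\Phi(M,TM)\ge3627$.

We do not determine the dimensions of $N_\pm$, $\Zz$ and $\Kk$. In particular, we do not know whether they are topological invariants, or whether $\Kk=0$ when the holonomy is $\Sp$.

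The survey \cite{KLS3} records the results of \cite{KLS} on $H^0$ and $H^3$, and we know of no later work on $H^\ast_\Psi(M,TM)$. The related theories of Verbitsky \cite{Ver}, Chan, Karigiannis and Tsang \cite{CKT}, Pacini and Raffero \cite{PR}, and Dwivedi and Singhal \cite{DS} concern ordinary forms. From \cite{KLS} we take the use of over- and underdetermined ellipticity and a criterion for infinite codimension. The Hodge Laplacian arguments of that paper are replaced by two tools. One is a pair of cochain maps $\Om^\ast(M)\to\Om^\ast(M,TM)$. The other is a Weitzenb\"ock formula without curvature term, of the kind studied by Semmelmann and Weingart \cite{Sem,SW}. The index in Theorem \ref{thm:Spin7} equals that of the deformation operator of the Levi-Civita connection, regarded as a $\Sp$-instanton, cf.\ \cite{Wal}.

Section \ref{sec:pre} introduces the transpose of $\ad_\Psi$ and these two tools. Section \ref{sec:common} proves Theorem \ref{thm:main}, except for one case of part (1). That case and Theorem \ref{thm:G2} are proved in Section \ref{sec:g2}, and Theorem \ref{thm:Spin7} in Section \ref{sec:spin7}. The linear algebra is collected in the appendix.

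\section{Preliminaries}\label{sec:pre}

\subsection{Notation and known facts}

Let $G$ be $G_2$ or $\Sp$, let $V$ be a tangent space, and put $\Lambda^k:=\Lambda^kV^\ast$. We identify vectors with covectors, and $2$-forms with skew matrices by $\om_{ab}=\om(e_a,e_b)$. Here $(e_a)$ is an orthonormal frame, normal at the point under consideration, and repeated indices are summed. We write $\imath_a$, $\nabla_a$ for $\imath_{e_a}$, $\nabla_{e_a}$, and set
\[
K_X:=\imath_X\Psi,\qquad K^a:=\imath_a\Psi,\qquad\Theta_{ba}:=\imath_b\imath_a\Psi,\qquad A\diamond\alpha:=A_{jb}\,e^j\wedge\imath_b\alpha
\]
for a vector $X$, a matrix $A$ and a form $\alpha$. The following facts are standard, see \cite[Chapter 10]{Joyce2000} and \cite[Section 2 of each]{CKT,DS}.

\begin{itemize}
\item[(a)] $\Lambda^2=\Lambda^2_7\oplus\g$, where $\g$ is the Lie algebra of $G$. The operator $S(e^a\wedge e^b):=\Theta_{ba}$ equals $n-5$ on $\Lambda^2_7$ and $-1$ on $\g$. If $n=8$, then $\Phi\wedge\om=\ast S\om$ and $\ast K_X=-X\wedge\Phi$.
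\item[(b)] The map $A\mapsto A\diamond\Psi$ has kernel $\g$. It sends $\Lambda^2_7$ onto $\Lambda^4_7$, and $S^2V$ onto $\Lambda^4_1\oplus\Lambda^4_{27}$ if $n=7$ and onto $\Lambda^4_1\oplus\Lambda^4_{35}$ if $n=8$.
\item[(c)] $M$ is Ricci flat, so harmonic $1$-forms are parallel. The curvature of a tensor bundle is a $2$-form of type $\g$. The Laplacian commutes with the type projections $\pi_k$.
\item[(d)] If $n=8$, the half-spin bundles are $\R\oplus\Lambda^2_7$ and $TM$, and the Dirac operator is a nonzero multiple of $d^\ast$ on $\Om^2_7(M)$. By the Lichnerowicz formula, a coexact form in $\Om^2_7(M)$ vanishes.
\end{itemize}

Let $\imath_K:=K^j\wedge\imath_j$. This is a derivation of degree $2$, and $\imath_K\om=\om\diamond\Psi$ for $\om\in\Lambda^2$. By \cite[Section 2]{KLS},
\begin{equation}\label{eq:L}
\Ll\alpha=K^j\wedge\nabla_j\alpha=\imath_Kd\alpha-d\imath_K\alpha=d^\ast\alpha\wedge\Psi-d^\ast(\alpha\wedge\Psi),
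\end{equation}
and $\Ll$ anticommutes with $d$ and annihilates harmonic forms. By \cite[Theorems 3.5 and 4.2]{KLS}, the space $H^2_\Psi(M)=\ker\Ll|_{\Om^2(M)}$ equals $\Hh^2(M)$ if $n=8$. If $n=7$, it is infinite dimensional and
\begin{equation}\label{eq:H2}
H^2_{\ast\varphi}(M)=\Hh^2(M)\oplus\{\imath_{df}\varphi\mid f\in C^\infty(M)\}\oplus\big(\Om^2_{14}(M)\cap d^\ast\Om^3(M)\big).
\end{equation}
The last two summands consist of coexact forms. So in both cases a closed $2$-form in $\ker\Ll$ is harmonic.

\subsection{The differential and its transpose}

Write $\Om^l_T:=\Om^l(M,TM)$, with elements $L=L^a\otimes e_a$. The operators $\ast$ and $\imath_K$ act on the form part of $L$. We put $dL:=e^j\wedge\nabla_jL$ and $\Ll L:=K^j\wedge\nabla_jL=\imath_KdL-d\imath_KL$, and
\[
(\Theta L)^a:=L^b\wedge\Theta_{ba},\qquad\tr L:=\imath_aL^a,\qquad\Alt L:=e^a\wedge L^a.
\]
For an ordinary form $\gamma$ we regard $\nabla\gamma=\nabla_a\gamma\otimes e_a$ as a $TM$-valued form. Define
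\[
D_\pm:=\Ll\pm\Theta d:\Om^l_T\longrightarrow\Om^{l+3}_T,\qquad(L,N):=\int_ML^a\wedge N^a .
\]

\begin{proposition}\label{prop:dual}
We have $\ad_\Psi=D_-$, and $(D_\pm L,N)=(-1)^{l+1}(L,D_\mp N)$ for $L\in\Om^l_T$ and $N\in\Om^{n-l-3}_T$. Hence $D_+^2=0$, and $D_\pm^\ast$ equals $\ast D_\mp\ast$ up to sign.
\end{proposition}

\begin{proof}
Apply the formula for the bracket of decomposable forms \cite[Theorem 8.7(6)]{KMS} to $K^j\otimes e_j$ and $L^b\otimes e_b$. As $K$ is parallel, the only terms that survive at the center of a normal frame are
\[
K^j\wedge\nabla_jL^b\otimes e_b-\imath_bK^j\wedge dL^b\otimes e_j=\Ll L-\Theta dL .
\]
Integration by parts gives $(\Ll L,N)=(-1)^{l+1}(L,\Ll N)$. Since $\Theta_{ba}=-\Theta_{ab}$, it also gives $(\Theta dL,N)=(-1)^l(L,\Theta dN)$.
\end{proof}

In components, with $L^a=L^a_Ie^I$, we have
\begin{equation}\label{eq:comp}
D_\pm L=p_\pm(A_I)\wedge e^I,\qquad(A_I)_{ja}:=\nabla_jL^a_I,
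\end{equation}
where $p_\pm(A)^a:=A_{ja}K^j\pm A_{jb}\,e^j\wedge\Theta_{ba}$. Expanding $\imath_a(A\diamond\Psi)$ shows that
\begin{equation}\label{eq:p}
p_\pm(A)^a=(A_{ba}\mp A_{ab})K^b\pm\imath_a(A\diamond\Psi).
\end{equation}
In particular, $p_-(\g)=0$. The Leibniz rule for $\imath_a$ also gives
\begin{equation}\label{eq:leib}
d\p\gamma=\nabla\gamma-\p d\gamma,\qquad\Ll\p\gamma=-\p\Ll\gamma-\Theta\nabla\gamma,\qquad(\imath_K-\Theta)\p\gamma=\p\,\imath_K\gamma
\end{equation}
for every form $\gamma$. Therefore
\begin{equation}\label{eq:Dp}
D_+\p\gamma=-\p\Ll\gamma-\Theta\p d\gamma,\qquad D_-\p\gamma=-\p\Ll\gamma-2\Theta\nabla\gamma+\Theta\p d\gamma .
\end{equation}

\begin{proposition}\label{prop:chain}
Define $\Ee_\pm:\Om^l(M)\to\Om^l_T$ by $\Ee_+\gamma:=\p d\gamma$ and $\Ee_-\gamma:=2\nabla\gamma-\p d\gamma$. Then $D_\pm\Ee_\pm=\Ee_\pm\Ll$.
\end{proposition}

\begin{proof}
For $\Ee_+$, apply (\ref{eq:Dp}) to $d\gamma$. For $\Ee_-$, the same substitution gives
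\[
D_-\Ee_-\gamma-\Ee_-\Ll\gamma=2(\Ll\nabla-\nabla\Ll)\gamma-2\Theta(d\nabla-\nabla d)\gamma=2\,p_-(R_I)\wedge e^I,
\]
where $(R_I)_{ja}$ is the coefficient of $e^I$ in $R(e_j,e_a)\gamma$. By (c) we have $R_I\in\g$, so this vanishes.
\end{proof}

\subsection{An integral formula}

\begin{lemma}\label{lem:int}
Let $\lambda$ be a $1$-form with values in a parallel tensor subbundle $E$. Decompose the $E$-valued matrix $Y_{ja}:=\nabla_j\lambda_a$ as $Y_{\rm sym}+Y_7+Y_\g$. Then, in the $L^2$-norms defined by the Hilbert-Schmidt norm,
\[
\|\tr Y\|^2+3\|Y_\g\|^2=\|Y_{\rm sym}\|^2+(2n-11)\|Y_7\|^2 .
\]
In particular, if $Y=Y_\g$, then $\lambda$ is parallel.
\end{lemma}

\begin{proof}
By (a), the parallel tensor $C_{jkab}:=\delta_{ja}\delta_{kb}-\delta_{jb}\delta_{ka}+\Psi_{jkab}$ is of type $\Lambda^2_7$ in $(j,k)$. So $C_{jkab}\nabla_j\nabla_k\lambda_b=0$ by (c), and hence $\int_MC_{jkab}\la Y_{ja},Y_{kb}\ra=0$. By (a) again, the integrand equals
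\[
|\tr Y|^2-\big(|Y_{\rm sym}|^2-|Y_7|^2-|Y_\g|^2\big)-2(n-5)|Y_7|^2+2|Y_\g|^2.\qedhere
\]
\end{proof}

\section{Results common to both geometries}\label{sec:common}

\subsection{Regularity}

\begin{lemma}\label{lem:symbol}
The symbol of $D_\pm:\Om^l_T\to\Om^{l+3}_T$ is injective for $l\le n-6$ and surjective for $l\ge3$.
\end{lemma}

\begin{proof}
Let $\xi$ be a unit covector, $U:=\xi^\perp$ and $\alpha:=\imath_\xi\Psi\in\Lambda^3U$. Write $L=L'+\xi\wedge L''$ with $L',L''\in\Lambda^\ast U\otimes V$. The symbol is
\begin{equation}\label{eq:symbol}
\sigma_\pm(L)=\alpha\wedge L'+\xi\wedge(\pm\Theta L'-\alpha\wedge L'').
\end{equation}
Multiplication by $\alpha$ is injective on $\Lambda^kU$ for $k\le n-6$. Indeed, for $n=8$ the form $\alpha$ is a $G_2$-structure on $U$, and $\ast(\alpha\wedge\cdot)$ has the eigenvalues $2$ and $-1$ on $\Lambda^2U$. For $n=7$ it is, up to sign, the imaginary part of a complex volume form. This proves injectivity, and surjectivity follows from Proposition \ref{prop:dual}.
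\end{proof}

\begin{proposition}\label{prop:reg}
For every $l$,
\[
\Om^l_T=\ker D_\pm\oplus\im D_\pm^\ast\qquad\text{and}\qquad\Om^{l+3}_T=\ker D_\pm^\ast\oplus\im D_\pm .
\]
\end{proposition}

\begin{proof}
Both decompositions hold for operators with injective or surjective symbol \cite[Appendix, Corollary 32]{Besse}. So Lemma \ref{lem:symbol} covers every case except $(n,l)=(7,2)$, which is Proposition \ref{prop:G2} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (3)]
Part (1) follows from Proposition \ref{prop:reg} and $D_-^2=0$. By (1), the dimension of $H^l_\Psi(M,TM)$ is the codimension of the image of
\[
(D_-,D_-^\ast):\Om^{l-3}_T\oplus\Om^{l+3}_T\longrightarrow\Om^l_T .
\]
A linear differential operator into a bundle of larger rank has an image of infinite codimension \cite[Lemma 6.4]{KLS}. This applies here, because $\binom nl>\binom n{l-3}+\binom n{l+3}$ for $3\le l\le n-3$ and $n=7,8$.
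\end{proof}

By Propositions \ref{prop:dual} and \ref{prop:reg}, for $l=0,1,2$ we have
\begin{equation}\label{eq:ends}
H^l_\Psi(M,TM)=\ker D_-|_{\Om^l_T},\qquad H^{n-l}_\Psi(M,TM)\cong\ker D_+|_{\Om^l_T}.
\end{equation}

\subsection{The degrees $0$, $1$, $n-1$ and $n$}

In view of (\ref{eq:ends}) and (c), the next two propositions prove Theorem \ref{thm:main}(2). The statement on $D_-$ in the first one is contained in \cite{KLS}.

\begin{proposition}
On $\Om^0_T$ we have $\ker D_-=\ker D_+=\Pp(TM)$.
\end{proposition}

\begin{proof}
Let $D_\pm X=0$ and $A:=\nabla X$. By (\ref{eq:p}), $0=\Alt p_\pm(A)=(A^t\pm3A)\diamond\Psi$. Hence $A\in\g$ by (b), and $X$ is parallel by Lemma \ref{lem:int}. The converse is clear.
\end{proof}

\begin{proposition}
On $\Om^1_T$ we have $\ker D_-=\Pp(\End TM)$ and $\ker D_+=\p\Hh^2(M)\oplus\Pp(S^2T^\ast M)$.
\end{proposition}

\begin{proof}
The inclusions ``$\supset$'' follow from (\ref{eq:comp}) and (\ref{eq:Dp}). For the converse, write $L^a=L_{ca}e^c$ and $(A_c)_{ja}=\nabla_jL_{ca}$, and put
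\[
\Sigma:=e^c\wedge(A_c\diamond\Psi)=-d(L\diamond\Psi)\in\Om^5(M).
\]
Then $e^c\wedge\imath_a(A_c\diamond\Psi)=A_a\diamond\Psi-\imath_a\Sigma$. So by (\ref{eq:comp}) and (\ref{eq:p}), the equation $D_\pm L=0$ is equivalent to
\begin{equation}\label{eq:B}
B_a\diamond\Psi=\imath_a\Sigma\ \text{ for all }a,\qquad(B_a)_{cb}:=(A_a)_{cb}\pm(A_c)_{ba}-(A_c)_{ab}.
\end{equation}
Let $C:=e^a\wedge\pi_7\imath_a$ be the operator of Lemma \ref{lem:C}. By (b), equation (\ref{eq:B}) implies
\begin{equation}\label{eq:B7}
\pi_7\imath_a\Sigma=(B_a)_{\rm skew}\diamond\Psi,\qquad C\Sigma=e^a\wedge\big((B_a)_{\rm skew}\diamond\Psi\big).
\end{equation}

\emph{The operator $D_-$.} Split $A_c=h_c+\om_c$ into its symmetric and skew parts. The skew and symmetric parts of $(B_a)_{cb}$ are
\[
(\om_a)_{cb}-(h_c)_{ab}+(h_b)_{ac}\qquad\text{and}\qquad(s_a)_{cb}:=(h_a)_{cb}-(h_c)_{ab}-(h_b)_{ac}.
\]
Multiplying the first by $e^a\wedge e^c\wedge K^b$ gives $\Sigma$. Thus $C\Sigma=\Sigma$ by (\ref{eq:B7}). Since $1$ is not an eigenvalue of $C$, we get $\Sigma=0$, and so $B_a\in\g$. Then $-2(h_b)_{ac}=(s_a)_{cb}+(s_c)_{ab}=0$, and therefore $A_a=B_a\in\g$. Lemma \ref{lem:int}, applied to the $T^\ast M$-valued $1$-form $\lambda_a:=L^a$, shows that $L$ is parallel.

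\emph{The operator $D_+$.} Now split $L=h+\gamma$ into its symmetric and skew parts. Then
\begin{equation}\label{eq:Bplus}
(B_a)_{cb}=(\nabla_ch_{ab}+\nabla_bh_{ca}-\nabla_ah_{cb})-(\imath_ad\gamma)_{cb}.
\end{equation}
We claim that $\Sigma=X\wedge\Psi$ for a $1$-form $X$. For $n=7$, equation (\ref{eq:B7}) shows that $C\Sigma$ is an equivariant image of $d\gamma$. The claim follows because $\Lambda^3$ has no summand isomorphic to $\Lambda^5_{14}$ and $C$ is invertible. For $n=8$, equation (\ref{eq:B}) gives $\pi_{27}\imath_a\Sigma=0$ for all $a$. This condition defines a proper submodule of $\Lambda^5=\Lambda^5_8\oplus\Lambda^5_{48}$ which contains $\Lambda^5_8=\Lambda^1\wedge\Phi$, and the claim follows again.

By (\ref{eq:B7}) and (\ref{eq:C5}),
\[
\pi_7\imath_ad\gamma=\tfrac12\pi_7(X\wedge e^a)=\tfrac1{2(n-5)}\pi_7\imath_aK_X .
\]
Since $C$ is invertible on $\Lambda^3$, we get $K_X=2(n-5)d\gamma$. In particular $\nabla X\diamond\Psi=dK_X=0$, so $X$ is parallel by Lemma \ref{lem:int}. Thus $K_X$ is parallel and exact. Hence $X=0$, $d\gamma=0$ and $\Sigma=0$.

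It follows that $B_a\in\g$, so the first bracket in (\ref{eq:Bplus}) vanishes, and this gives $\nabla h=0$. Finally $\Ll\gamma=-d\imath_K\gamma=-d(L\diamond\Psi)=\Sigma=0$. So the closed form $\gamma$ is harmonic.
\end{proof}

\section{The cohomology of $G_2$-manifolds in degrees $2$ and $5$}\label{sec:g2}

Let $n=7$. The symbol of $D_\pm:\Om^2_T\to\Om^5_T$ is neither injective nor surjective. We show that the maps $\Ee_\pm$ account for its whole kernel.

For a unit covector $\xi$, the space $U=\xi^\perp$ has an $SU(3)$-structure $(\om_0,\Om_0)$ with $\om_0=\imath_\xi\varphi$ and $\Psi=\frac12\om_0^2+\xi\wedge\alpha$, where $\alpha=-\im\Om_0$. Let $\Lambda^{1,1}$ be the $9$-dimensional space of real $(1,1)$-forms on $U$.

\begin{lemma}\label{lem:nine}
The kernel of $\sigma_\pm$ on $\Lambda^2\otimes V$ has dimension at most $9$.
\end{lemma}

\begin{proof}
Let $\sigma_\pm(L)=0$. By (\ref{eq:symbol}), $L'$ lies in $\Lambda^{1,1}\otimes V$ and determines $L''$. Moreover, $\alpha\wedge L''$ has no part of type $(2,2)$, so the same holds for the restriction of $\Theta L'$ to $U$.

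Choose a unitary basis $(Z_j)$ of $U^{1,0}$ with dual basis $(u_j)$, and put $\varpi:=u_k\wedge\bar u_k=-i\om_0$. Write
\[
L'=\gamma\otimes\xi+\lambda_j\otimes\bar Z_j+\bar\lambda_j\otimes Z_j,\qquad\nu:=\lambda_j\wedge u_j\in\Lambda^{2,1}.
\]
Consider the $(2,2)$-part of $L'^{\,b}\wedge\imath_b\imath_{Z_k}\Psi$ on $U$. The terms with $\gamma$ and $\bar\lambda_j$ do not contribute to it, and $\imath_{\bar Z_j}\imath_{Z_k}(\frac12\varpi^2)=\delta_{jk}\varpi-u_j\wedge\bar u_k$. Hence
\[
\lambda_k\wedge\varpi=\nu\wedge\bar u_k\qquad\text{for all }k.
\]
Multiplying on the right by $u_k$ and summing gives $\nu\wedge\varpi=-\nu\wedge\varpi$, so $\nu\wedge\varpi=0$. Contracting this with $Z_k$ gives $\imath_{Z_k}\nu\wedge\varpi=\nu\wedge\bar u_k=\lambda_k\wedge\varpi$. Multiplication by $\varpi$ is injective on $2$-forms, so $\lambda_k=\imath_{Z_k}\nu$. Then $\nu=u_k\wedge\imath_{Z_k}\nu=2\nu$. Thus $\nu=0$, $\lambda_k=0$, and $L$ is determined by $\gamma\in\Lambda^{1,1}$.
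\end{proof}

\begin{proposition}\label{prop:G2}
Proposition \ref{prop:reg} holds for $(n,l)=(7,2)$. Moreover, $\Ee_\pm(H^2_{\ast\varphi}(M))$ is a subspace of finite codimension in $\ker D_\pm|_{\Om^2_T}$.
\end{proposition}

\begin{proof}
Define a second order operator $\Pi:\Om^1(M)\oplus\Om^2_{14}(M)\to\Om^2(M)$ by
\[
\Pi(\theta,\mu):=\imath_{dd^\ast\theta}\varphi+\triangle\mu-\tfrac32\pi_{14}dd^\ast\mu .
\]
Since $3\pi_{14}=2-\ast(\varphi\wedge\cdot)$, we have $d^\ast\pi_{14}d=\frac23d^\ast d$ on $1$-forms. So $\Pi(0,\mu)$ is coclosed and of type $14$, and it lies in $\ker\Ll$ by (\ref{eq:L}). Together with (\ref{eq:H2}), this gives $\Ll\Pi=0$. By Proposition \ref{prop:chain}, the third order operators $F_\pm:=\Ee_\pm\Pi$ satisfy $D_\pm F_\pm=0$.

Up to sign, the symbol of $\Pi$ at $\xi$ maps $(\xi,0)$ to $\om_0$, and it maps $(0,\mu)$ to $\mu$ for every primitive $\mu\in\Lambda^{1,1}$. So its image contains $\Lambda^{1,1}$. The symbols $\gamma\mapsto\p(\xi\wedge\gamma)$ and $\gamma\mapsto2\gamma\otimes\xi-\p(\xi\wedge\gamma)$ of $\Ee_\pm$ are injective on $\Lambda^2U$. By Lemma \ref{lem:nine}, the image of the symbol of $F_\pm$ is therefore exactly $\ker\sigma_\pm$. Consequently
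\[
\square_\pm:=(D_\pm^\ast D_\pm)^3+F_\pm F_\pm^\ast
\]
is a self-adjoint elliptic operator on $\Om^2_T$. Its kernel is $\ker D_\pm\cap\ker F_\pm^\ast$, which is finite dimensional, and
\[
\Om^2_T=\ker\square_\pm\oplus\im F_\pm\oplus\im D_\pm^\ast,\qquad\ker D_\pm=\ker\square_\pm\oplus\im F_\pm .
\]
This proves the first decomposition in Proposition \ref{prop:reg} for both signs. The second is its image under $\ast$, by Proposition \ref{prop:dual}. The last claim holds because $\im F_\pm\subset\Ee_\pm(H^2_{\ast\varphi}(M))\subset\ker D_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G2}]
By (\ref{eq:ends}) and Proposition \ref{prop:G2}, it remains to find the kernels of $\Ee_\pm$ on $H^2_{\ast\varphi}(M)$. Since $\Alt\Ee_-\gamma=-d\gamma$, we have $\Ee_-\gamma=0$ if and only if $\nabla\gamma=0$. Also $\Ee_+\gamma=0$ if and only if $d\gamma=0$, and on $\ker\Ll$ this means that $\gamma$ is harmonic.
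\end{proof}

\section{The cohomology of $\Sp$-manifolds in degrees $2$ and $6$}\label{sec:spin7}

Let $n=8$. We use the symmetric endomorphisms $I,T$ of $\Lambda^3\otimes V$ and the elements $P_\om$, $Q_\om$, $Q_h$, $R_h$ of Lemma \ref{lem:table}. For $L\in\Om^2_T$ we have
\begin{equation}\label{eq:IT}
D_\pm L=\ast(I\pm T)dL-d\,\imath_KL .
\end{equation}
The last term vanishes if $L$ is of type $\g=\Lambda^2_{21}$. Since $\ker(I-T)=\Gg$, the kernel of $D_-$ on $\Om^2_{21}(M,TM)$ is $\Zz$.

\subsection{The second cohomology}

\begin{proof}[Proof of Theorem \ref{thm:Spin7}(1)]
Let $D_-L=0$. It suffices to show that $\pi_7L$ is parallel. Write $\pi_7L^a=\lambda^i_aJ_i$, with $J_1,\dots,J_7$ as in Lemma \ref{lem:cliff}, and put $Y^i_{ja}:=\nabla_j\lambda^i_a$.

The image of $I-T$ is orthogonal to $\Gg$. So (\ref{eq:IT}) gives $d(\imath_KL^a)\wedge\om\wedge\imath_a\gamma=0$ for all $\om,\gamma\in\g$, that is,
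\[
(J_i\diamond\Phi)\wedge\om\wedge\nu^i=0,\qquad\nu^i:=(Y^i\gamma)_{jk}\,e^j\wedge e^k .
\]
The derivation $J_i\diamond$ acts on $2$-forms as $[J_i,\cdot\,]$, and it annihilates $\Lambda^8$. As $[J_i,\om]\in\Lambda^2_7$, it follows from (a) that
\[
(J_i\diamond\Phi)\wedge\om\wedge\nu^i=-4\la[J_i,\om],\nu^i\ra\,\vol .
\]
Thus $\tr(Y^i\gamma[J_i,\om])=0$. Taking $\om=J_kJ_l$ with $k\ne l$ gives $\tr(Y^k\gamma J_l)=\tr(Y^l\gamma J_k)$. By Lemma \ref{lem:cliff},
\[
Y^i=s^i\,\Id+b^i+\alpha J_i\qquad\text{with } s^i\in\R\text{ and }b^i,\alpha\in\g .
\]
Lemma \ref{lem:int} for $E=\Lambda^2_7$ now reads $64\|s\|^2+3\|b\|^2=8\|s\|^2+5\|\alpha\|^2+10\|\alpha\|^2$, or
\begin{equation}\label{eq:est}
56\|s\|^2+3\|b\|^2=15\|\alpha\|^2 .
\end{equation}

Next consider the $1$-form $X_c:=\lambda^i_a(J_i)_{ac}$. Its derivative is
\[
\nabla X=Y^iJ_i=s^iJ_i+b^iJ_i-7\alpha .
\]
Since $b^iJ_i\in\Lambda^2_7\oplus S^2_0V$, the $\g$-part of $\nabla X$ is $-7\alpha$, and its symmetric part is that of $b^iJ_i$. As $M$ is Ricci flat, $\|(\nabla X)_{\rm sym}\|^2-\|(\nabla X)_{\rm skew}\|^2=\|d^\ast X\|^2\ge0$. With the Cauchy-Schwarz inequality and (\ref{eq:est}), we obtain
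\[
49\|\alpha\|^2\le\|b^iJ_i\|^2\le7\|b\|^2\le35\|\alpha\|^2 .
\]
So $\alpha=0$, and then $s=b=0$ by (\ref{eq:est}). Hence $\nabla\lambda=0$.
\end{proof}

To $\mu\in\Om^2_{21}(M,TM)$ we attach the ordinary forms
\[
t:=\tr\mu,\qquad\beta:=\Alt\mu,\qquad m:=\nabla_a\mu^a\in\Om^2_{21}(M).
\]
For all $\om\in\Lambda^2$ they satisfy
\begin{equation}\label{eq:traces}
\la d\mu,P_\om\ra=\la\tr d\mu,\om\ra=\la m-dt,\om\ra,\qquad\la d\mu,Q_\om\ra=\la m+d^\ast\beta,\om\ra .
\end{equation}
The first equation is immediate. For the second, (a) gives $\la d\mu,Q_\om\ra=\om_{ab}\nabla_j\mu^a_{jb}$, and $\om_{ab}\beta_{jab}=\om_{ab}\mu^j_{ab}-2\om_{ab}\mu^a_{jb}$. We shall also use that an exact $2$-form $u$ satisfies
\begin{equation}\label{eq:exact}
3\|\pi_7u\|^2-\|\pi_{21}u\|^2=\int_M\Phi\wedge u\wedge u=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Spin7}(2)]
Let $\pi$ be the orthogonal projection of $\Lambda^3\otimes V$ onto $\{4Q_h-R_h\}\oplus V_{105}\cong V_{35}\oplus V_{105}$. By (\ref{eq:traces}) and the description of $\im(I-T)$ in Lemma \ref{lem:table}, we have $\mu\in\Zz$ if and only if $\pi_7d^\ast\beta=0$ and
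\[
\Ff\mu:=\big(\pi_7dt,\ \pi_{21}(dt+d^\ast\beta),\ \pi(d\mu)\big)=0 .
\]
The first condition is redundant. Indeed, $\Ff\mu=0$ implies $dt=0$ by (\ref{eq:exact}). Then $d^\ast\beta\in\Om^2_7(M)$, so $d^\ast\beta=0$ by (d). Thus $\Zz=\ker\Ff$.

The same reasoning applies to the symbol of $\Ff$. If it vanishes on $\mu$, then $\xi\wedge t=0$, because $\Phi\wedge(\xi\wedge t)^2=0$. So the degenerate form $\imath_\xi\beta$ lies in $\Lambda^2_7$, and hence it is zero. Thus $\sigma_-(\mu)=0$, and $\mu=0$ by Lemma \ref{lem:symbol}. The source and target of $\Ff$ are modeled on
\[
V\otimes\g\qquad\text{and}\qquad V_7\oplus V_{21}\oplus V_{35}\oplus V_{105}\cong(\R\oplus\Lambda^2_7)\otimes\g .
\]
Both have dimension $168$, so $\Ff$ is elliptic.

By (d), the Dirac operator on negative spinors twisted by $\g$ acts between the same bundles. Both symbols are $\Sp$-equivariant. Since the unit sphere is $\Sp/G_2$, such a symbol amounts to one $G_2$-isomorphism between the two fibers. After complexification, these isomorphisms form a connected set. So the two operators have the same index (this is a case of a principle in \cite[Section 2]{AS}). By the index theorem and Lemma \ref{lem:char}, the index is $\frac13\chi(M)-261\hat A(M)$.

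Finally, the first two components of $\Ff\mu$ are orthogonal to $\Hh^2_7(M)$ and $\Hh^2_{21}(M)$. So the cokernel of $\Ff$ has dimension at least $b^2(M)$.
\end{proof}

\subsection{The sixth cohomology}

\begin{proof}[Proof of Theorem \ref{thm:Spin7}(3)]
By (\ref{eq:ends}), we must compute $\ker D_+$ on $\Om^2_T$. By Lemma \ref{lem:C}, the map $\sigma\mapsto\pi_7\p\sigma$ from $\Lambda^3$ to $\Lambda^2_7\otimes V$ is injective, and both spaces have dimension $56$. So every $L\in\Om^2_T$ can be written uniquely as
\[
L=\p\sigma+\mu,\qquad\sigma\in\Om^3(M),\quad\mu\in\Om^2_{21}(M,TM).
\]
Put $x:=\la\sigma,K^b\ra e^b$, $y:=d^\ast\sigma+dx$ and $N:=d\mu-\frac12\p d\sigma$. Subscripts $7$ and $21$ will denote the components of a $2$-form. By (\ref{eq:leib}), (\ref{eq:Dp}) and (\ref{eq:IT}),
\[
D_+L=\ast(I+T)N-\p\big(\Ll\sigma-\tfrac12\imath_Kd\sigma\big)=\ast(I+T)N-\tfrac12\p(\Ll\sigma-d\imath_K\sigma).
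\]
We have $\sigma\wedge\Phi=\ast x$ by (a), and $\imath_K\sigma=\ast(K_x-\sigma)$ by (\ref{eq:I}). Hence $\Ll\sigma=\ast(Sd^\ast\sigma-dx)$ and $d\imath_K\sigma=\ast(d^\ast\sigma-S\,dx)$. Since $\p\ast\om=\ast P_\om$ for $\om\in\Lambda^2$, we obtain
\begin{equation}\label{eq:Dplus}
D_+L=\ast\big((I+T)N-P_{y_7}+P_{y_{21}}\big).
\end{equation}

Suppose that $D_+L=0$. By Lemma \ref{lem:table},
\begin{equation}\label{eq:N}
N=\tfrac18P_{y_7}-\tfrac1{24}(2Q_{y_{21}}-3P_{y_{21}}).
\end{equation}
Now $\tr P_\om=6\om$, $\tr Q_\om=-2S\om$ and $\tr\p=0$. So (\ref{eq:traces}) gives
\begin{equation}\label{eq:trN}
m-dt=\tr N=\tfrac34y_7+\tfrac7{12}y_{21}.
\end{equation}

A second relation comes from the cochain map $\Ee_-$. Let $\phi:=2\nabla_aL^a-d\tr L$. Integration by parts shows that $(\Ee_-\gamma,L)=-\int_M\gamma\wedge\phi$ for $\gamma\in\Om^6(M)$. By Propositions \ref{prop:dual} and \ref{prop:chain}, every $\gamma\in\Om^3(M)$ satisfies
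\[
0=(\Ee_-\gamma,D_+L)=\pm(\Ee_-\Ll\gamma,L)=\pm\int_M\gamma\wedge\Ll\phi .
\]
Thus $\Ll\phi=0$, and so $\phi$ is harmonic. On the other hand, put $u:=dt$, $v:=dx$ and $w:=d^\ast\sigma$, so that $y=v+w$. By (\ref{eq:trN}),
\[
\phi=2m-2w-u=\tfrac32y_7+\tfrac76y_{21}+u-2w ,
\]
and this is orthogonal to $\Hh^2(M)$ by (c). Hence $\phi=0$.

Since $m_7=0$, equation (\ref{eq:trN}) gives $\frac34y_7=-u_7$. Together with $\phi_7=0$, this yields $w_7=-\frac12u_7$ and $v_7=-\frac56u_7$. By (\ref{eq:exact}) we get $v=-\frac56u$, and then $\phi_{21}=0$ yields $w_{21}=\frac1{30}u_{21}$. As $u$ is exact and $w$ is coexact,
\[
0=\la u,w\ra_{L^2}=-\tfrac12\|u_7\|^2+\tfrac1{30}\|u_{21}\|^2=-\tfrac25\|u_7\|^2 .
\]
So $u=v=w=0$, and $N=0$ by (\ref{eq:N}). That is, $d^\ast\sigma=0$ and $d\mu=\frac12\p d\sigma$. Thus $L\mapsto\mu$ maps $\ker D_+$ into $\Kk$. By what we have just shown and by (\ref{eq:Dp}), the kernel of this map is $\p\Hh^3(M)$.

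It remains to prove surjectivity and $\Kk\subset\Zz$. Let $\mu\in\Kk$, say $d\mu=\p\kappa$. Applying $\Alt$ gives $4\kappa=-d\beta$. Applying $\tr$ gives $m=dt$, so $m=dt=0$ by (\ref{eq:exact}). By (\ref{eq:traces}),
\[
\la d^\ast\beta,\om\ra=\la\p\kappa,Q_\om\ra=\la\kappa,\om\diamond\Phi\ra\qquad\text{for all }\om\in\Lambda^2 .
\]
Taking $\om\in\g$ shows that $d^\ast\beta\in\Om^2_7(M)$, so $d^\ast\beta=0$ by (d). Taking $\om\in\Lambda^2_7$ then shows that $\kappa\perp\Lambda^4_7$, so $\mu\in\Zz$.

Now let $\sigma:=-\frac12\beta$. Then $N=0$. By (a) we have $\la\beta,K^b\ra=\mu^a_{ab}=t_b$, so $x=-\frac12t$ and $y=0$. Hence $\p\sigma+\mu\in\ker D_+$ by (\ref{eq:Dplus}).
\end{proof}

\section{Appendix}

\begin{lemma}\label{lem:C}
The operator $C:=e^a\wedge\pi_7\imath_a$ is invertible on $\Lambda^3$ and on $\Lambda^5$, and $1$ is not one of its eigenvalues. For $n=8$, its eigenvalues on $\Lambda^3_8$ and $\Lambda^3_{48}$ are $\frac94$ and $\frac12$. Moreover,
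\begin{equation}\label{eq:C5}
\pi_7\imath_a(X\wedge\Psi)=-\tfrac12(X\wedge e^a)\diamond\Psi .
\end{equation}
\end{lemma}

\begin{proof}
By Schur's lemma, $C$ is a scalar on each irreducible summand of $\Lambda^k$. Its trace on $\Lambda^k$ is $7(n-k+1)$, since $\imath_a(e^a\wedge\cdot)=n-k+1$ on $\Lambda^{k-1}$.

On $\Lambda^3$, use $\imath_aK_X=S(X\wedge e^a)$ and $\pi_7=(1+S)/(n-4)$ to get $CK_X=\frac{3(n-5)}{n-4}K_X$. For $n=7$ we also have $C\varphi=3\varphi$. The trace then gives the remaining eigenvalue, which is $\frac23$ for $n=7$ and $\frac12$ for $n=8$.

On $\Lambda^5$, the identity $\imath_a(X\wedge\Psi)=(\frac14X_a\Id-X\otimes e_a)\diamond\Psi$ proves (\ref{eq:C5}). Hence
\[
C(X\wedge\Psi)=-\tfrac12e^a\wedge(X\wedge K^a-e^a\wedge K_X)=2X\wedge\Psi .
\]
By the trace, the other eigenvalue is $\frac12$ for $n=7$ and $\frac14$ for $n=8$.
\end{proof}

From now on $n=8$, and $V_k$ denotes an irreducible module of dimension $k$. As $\Lambda^3\cong\Lambda^2_7\otimes V$ and $V\otimes V=V_1\oplus V_7\oplus V_{21}\oplus V_{35}$, the decomposition of $V_7\otimes\Lambda^kV_7$ for $k\le3$ gives
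\[
\Lambda^3\otimes V\cong V_1\oplus2V_7\oplus2V_{21}\oplus V_{27}\oplus2V_{35}\oplus V_{105}\oplus V_{189}.
\]

\begin{lemma}\label{lem:table}
Define $I,T\in\End(\Lambda^3\otimes V)$ by $\imath_KN=\ast IN$ and $\Theta N=\ast TN$. For $\om\in\Lambda^2$, a matrix $A$ and $h\in S^2_0V$, put
\[
P_\om^a:=e^a\wedge\om,\qquad Q_A^a:=A_{ab}K^b,\qquad R_h:=\p(h\diamond\Phi).
\]
Then $I$ and $T$ are symmetric, and they act as follows.
\begin{itemize}
\item $I=T=6$ on $V_1$, and $I=T=-1$ on $V_{27}\oplus V_{189}$.
\item $I=-1$ and $T=3$ on $V_{105}$.
\item The elements $P=P_\om$ and $Q=Q_\om$ with $S\om=s\om$ span $2V_7$ for $s=3$ and $2V_{21}$ for $s=-1$, and
\[
IP=-P-sQ,\quad IQ=6Q,\quad TP=3sP+3Q,\quad TQ=(4-2s)P .
\]
\item The elements $Q=Q_h$ and $R=R_h$ span $2V_{35}$, and
\[
IQ=6Q,\quad IR=TR=4Q-R,\quad TQ=2R-2Q .
\]
\end{itemize}
Consequently $I+T$ is invertible, $\ker(I-T)=\Gg$, and
\[
\im(I-T)=2V_7\oplus\{P_\om-Q_\om\mid\om\in\g\}\oplus\{4Q_h-R_h\mid h\in S^2_0V\}\oplus V_{105}.
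\]
\end{lemma}

\begin{proof}
For $\sigma\in\Lambda^3$ we have $\imath_K\sigma=\imath_j(\Phi\wedge\imath_j\sigma)=\ast(e^j\wedge S\imath_j\sigma)=\ast(4C-3)\sigma$. By Lemma \ref{lem:C}, $I$ is $6$ on $\Lambda^3_8$ and $-1$ on $\Lambda^3_{48}$. Since $\la K^a,K^b\ra=7\delta_{ab}$, this means that
\begin{equation}\label{eq:I}
I\sigma=\la\sigma,K^b\ra K^b-\sigma .
\end{equation}
The operator $T$ is symmetric because $\la TN,N'\ra\vol=N'^{\,a}\wedge N^b\wedge\Theta_{ba}$. It is traceless because $\Theta_{aa}=0$ for each $a$.

We have $\la e^a\wedge\om,K^b\ra=-(S\om)_{ab}$. If $|\om|=1$ and $S\om=s\om$, it follows that $|P|^2=6$, $|Q|^2=14$ and $\la P,Q\ra=-2s$. If $\tr h^2=1$, then $|h\diamond\Phi|^2=4$, so $|Q|^2=7$, $|R|^2=16$ and $\la Q,R\ra=4$. In each case the two elements are linearly independent, and (\ref{eq:I}) gives the stated values of $I$.

By (\ref{eq:leib}), $I-T$ annihilates $\om\wedge\p\gamma$ for $\om,\gamma\in\g$. It also annihilates $\p\kappa$ for $\kappa\perp\Lambda^4_7$, because $\imath_K\kappa\in\Lambda^6$ vanishes by Schur's lemma. So $\Gg\subset\ker(I-T)$. The map $\om\otimes\gamma\mapsto\om\wedge\p\gamma$ is injective on $\Lambda^2\g=V_{21}\oplus V_{189}$, since a tensor in $\Lambda^2\otimes\Lambda^2$ that satisfies the first Bianchi identity is symmetric. Hence $\Gg$ contains copies of $V_1$, $V_{21}$, $V_{27}$, $V_{35}$ and $V_{189}$. This gives $T$ on $V_1$, $V_{27}$, $V_{189}$ and $R_h$.

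Next, (a) shows that
\begin{equation}\label{eq:omK}
\om\wedge K^a=\imath_a(\om\wedge\Phi)-\imath_a\om\wedge\Phi=\ast(P^a_{S\om}+Q^a_\om).
\end{equation}
Since $(\Theta P_\om)^a=3\,\om\wedge K^a$, this gives $TP$. From (\ref{eq:omK}) and $S^2=2S+3$ we also get $K^b\wedge K^a\wedge\om=((4-2S)\om)_{ab}\,\vol$. As $(4-2S)S=-6$, it follows that
\[
\la TQ_A,Q_B\ra=6(\tr A\,\tr B-\tr AB).
\]
This, the symmetry of $T$ and the inner products above determine $TQ_\om$ and $TQ_h$. Finally, if $T=\theta$ on $V_{105}$, then
\[
0=\tr T=6+7\cdot9-21\cdot3-27-35\cdot3+105\,\theta-189,
\]
so $\theta=3$. The statements on $I\pm T$ can be read off from these formulas.
\end{proof}

\begin{lemma}\label{lem:cliff}
Let $J_1,\dots,J_7$ be a basis of $\Lambda^2_7$ with $J_iJ_k+J_kJ_i=-2\delta_{ik}$. Suppose that the matrices $Y^1,\dots,Y^7$ satisfy $\tr(Y^k\gamma J_l)=\tr(Y^l\gamma J_k)$ for all $k,l$ and all $\gamma\in\g$. Then
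\[
Y^i=s^i\,\Id+b^i+\alpha J_i\qquad\text{with }s^i\in\R\text{ and }b^i,\alpha\in\g .
\]
Moreover, $\alpha J_i\in\Lambda^2_7\oplus S^2_0V$, and the squared Hilbert-Schmidt norms of the two components, summed over $i$, are $2|\alpha|^2$ and $5|\alpha|^2$.
\end{lemma}

\begin{proof}
The products of two distinct $J_i$ span $\g$, and the products of three span $S^2_0V$. So $\g J_l\subset\Lambda^2_7\oplus S^2_0V$, and the condition does not involve the components of $Y^i$ in $\R\,\Id\oplus\g$. Transposing shows that $Y^i=\alpha J_i$ is a solution for every $\alpha\in\g$.

Take $\gamma=J_kJ_l$ with $k\ne l$. The condition becomes $\tr(Y^kJ_k)=-\tr(Y^lJ_l)$, with no summation, so these traces all vanish. As this holds in every such basis, the matrix $\tr(Y^kJ_l)$ is skew. The $\Lambda^2_7$-component of $\alpha J_i$ is $\frac12[\alpha,J_i]$, and $\ad$ maps $\g$ onto $\mathfrak{so}(\Lambda^2_7)$. After subtracting a suitable $\alpha J_i$, we may therefore assume that $Y^i$ has no $\Lambda^2_7$-component. Then $\tr(Y^kJ_pJ_qJ_l)$ is skew in $p,q,l$ and symmetric in $k,l$. Hence it vanishes, and $Y^i\in\R\,\Id\oplus\g$.

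By Schur's lemma, it suffices to check the norms for $\alpha=J_1J_2$. In that case two of the products $\alpha J_i$ lie in $\Lambda^2_7$ and five lie in $S^2_0V$.
\end{proof}

\begin{lemma}\label{lem:char}
The Dirac operator on positive spinors twisted by $\Lambda^2_{21}$ has index $261\hat A(M)-\frac13\chi(M)$.
\end{lemma}

\begin{proof}
Let $0,\pm x_1,\pm x_2,\pm x_3$ be the Chern roots of $\Lambda^2_7\otimes\mathbb C$, and put $q:=\sum x_i^4$. The roots of $TM\otimes\mathbb C$ are $\frac12(\pm x_1\pm x_2\pm x_3)$, so $p_1=\sum x_i^2$ and $4p_2=\frac12p_1^2+q$. The nonzero roots of $\g\otimes\mathbb C$ are $\pm x_i$ and $\pm x_i\pm x_j$, so $\ch(\g\otimes\mathbb C)=21+5p_1+\frac1{12}(6p_1^2-q)$. Now use the relations $4p_2-p_1^2=8\chi$ \cite[Theorem IV.10.7]{LM} and $5760\hat A=7p_1^2-4p_2$. The index is
\[
21\hat A-\tfrac5{24}p_1^2+\tfrac1{12}(6p_1^2-q)=21\hat A+\tfrac14p_1^2-\tfrac23\chi=261\hat A-\tfrac13\chi .\qedhere
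\]
\end{proof}

\end{document}
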